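\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}\newcommand{\om}{\omega}\newcommand{\ka}{\kappa}\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\B}{\mathbb B}
\newcommand{\cF}{\mathcal F}\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Cov}{Cov}\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cum}{cum}\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Hess}{Hess}

\title{Variance asymptotics and optimal normal approximation\\ for the deep layers of the convex hull peeling in the unit ball}
\author{Claude}
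\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Poisson sample of intensity $\la$ in the unit ball of $\R^d$ has about $\beta_d\la^{2/(d+1)}$ convex layers. For fixed $n$, Calka and Quilan found the asymptotic mean and variance of the number of $k$-faces of the $n$-th layer and proved a central limit theorem. We establish all three uniformly for $1\le n\le(\beta_d-\delta)\la^{2/(d+1)}$, for every $\delta>0$. Throughout this range the Kolmogorov distance to the normal law has exact order $\la^{-\frac{d-1}{2(d+1)}}$. For fixed $n$ this removes a logarithmic factor, as they conjectured.
\end{abstract}

\section{Introduction}

\subsection{Context}
The fluctuations of the convex hull of a Poisson sample of intensity $\la$ in the unit ball $\B^d$ are well understood. Its face numbers are asymptotically normal by Reitzner \cite{R}, their variances are asymptotic to multiples of $\la^{\frac{d-1}{d+1}}$ by Calka, Schreiber and Yukich \cite{CSY}, and the Berry--Esseen rate $\la^{-\frac{d-1}{2(d+1)}}$ is due to Lachi\`eze-Rey, Schulte and Yukich \cite{LSY}. For recent bounds that are uniform over planar convex bodies, see \cite{Th}.

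Removing the vertices of the hull and starting again gives the convex hull peeling, proposed by Barnett \cite{Ba} for ordering multivariate data. Dalal \cite{D} showed that the number of layers has order $\la^{\frac2{d+1}}$. Calder and Smart \cite{CS} found their limit shape and predicted a law of large numbers for the size of a single deep layer. Upper bounds on the mean size of a layer in a polygon are given in \cite{GLP}.

The work closest to ours is that of Calka and Quilan \cite{CQ}; see \cite{CQ2} for simple polytopes. For a \emph{fixed} layer, \cite[Theorem 1.1]{CQ} gives mean and variance asymptotics for the face numbers, and a central limit theorem with rate $\la^{-\frac{d-1}{2(d+1)}}(\log\la)^{3d+1}$. In \cite[Section 6]{CQ} the authors conjecture that the logarithm can be removed, and they ask about layers whose number grows with $\la$. We address both questions at once. Stabilization cannot simply be extended to this setting, since a layer at macroscopic depth depends on sample points at macroscopic distance.

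\subsection{Model}
Let $d\ge2$ and let $\cP_\la$ be a Poisson process of intensity $\la\,\mathrm dx$ in $\B^d$. Put $K_0=\B^d$ and $K_n=\conv(\cP_\la\cap\operatorname{int}K_{n-1})$. For $0\le k\le d-1$, let $N_{n,k,\la}$ be the number of $k$-faces of $K_n$.

We need one result on peeling from the literature. Peel a Poisson process of unit intensity in $\{(v,h)\in\R^{d-1}\times\R:h>|v|^2/2\}$, and let $s(r)$ be the number of hulls containing $(0,r)$ in their interior. Calder and Smart \cite[Section 2]{CS} show that, for a constant $\alpha=\alpha(d)>0$, the deviation $s(r)-\alpha r$ is of order at most $\sqrt r$ up to logarithms, with stretched exponential tails. We use the weaker statement
\begin{equation}\label{eq:CS}
\P\big(|s(r)-\alpha r|>r^{2/3}\big)\le Ce^{-r^c},\qquad r\ge1 .
\end{equation}
Set $\beta_d=\frac{(d+1)\alpha}{2d}$. By \cite[Theorem 1.2]{CS}, the total number of layers of $\cP_\la$ is asymptotic to $\beta_d\la^{\frac2{d+1}}$. Our normalization is
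\[
\Lambda_{n,\la}=\big(\la^{\frac2{d+1}}-n/\beta_d\big)^{\frac{d-1}2}.
\]

\subsection{Main results}
Fix $d\ge2$, $0\le k\le d-1$ and $\delta\in(0,\beta_d)$. Both theorems hold for all large $\la$, uniformly in
\begin{equation}\label{eq:range}
1\le n\le(\beta_d-\delta)\la^{\frac2{d+1}},
\end{equation}
with constants $c,C>0$ depending only on $d$ and $\delta$.

\begin{thm}\label{thm:1}
There are numbers $C_{n,k,d},C'_{n,k,d}\in(0,\infty)$, $n\in\mathbb N\cup\{\infty\}$, such that
\[
\E N_{n,k,\la}=\big(C_{n,k,d}+O(\la^{-c})\big)\Lambda_{n,\la},\qquad
\Var N_{n,k,\la}=\big(C'_{n,k,d}+O(\la^{-c})\big)\Lambda_{n,\la},
\]
and $|C_{n,k,d}-C_{\infty,k,d}|+|C'_{n,k,d}-C'_{\infty,k,d}|\le Cn^{-c}$.
\end{thm}

\begin{thm}\label{thm:2}
We have
\[
c\,\la^{-\frac{d-1}{2(d+1)}}\le\sup_{t\in\R}\bigg|\P\bigg(\frac{N_{n,k,\la}-\E N_{n,k,\la}}{\sqrt{\Var N_{n,k,\la}}}\le t\bigg)-\P(\mathcal N(0,1)\le t)\bigg|\le C\la^{-\frac{d-1}{2(d+1)}}.
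\]
\end{thm}

For finite $n$ the numbers $C_{n,k,d},C'_{n,k,d}$ are those of \cite{CQ}. For $n\sim t\la^{\frac2{d+1}}$ with $0<t<\beta_d$, the fluctuations are Gaussian, with variance asymptotic to $C'_{\infty,k,d}(1-t/\beta_d)^{\frac{d-1}2}\la^{\frac{d-1}{d+1}}$. For $t>\beta_d$ the layer is empty with probability tending to one, so the constant $\beta_d$ in \eqref{eq:range} cannot be increased.

The idea is as follows. A perturbation of one layer propagates to the later ones approximately by the heat equation. Face numbers are almost insensitive to perturbations that are locally affine, so they only feel second derivatives of the heat kernel, whose integral at time $j$ has order $1/j$. A point inserted $j$ layers earlier therefore has an effect of order $1/j$, which is square summable.

Several of our techniques have known models. Section \ref{sec:reg} is an improvement of flatness in the spirit of Savin \cite{S}. Borrowing regularity from a homogenized equation goes back to Avellaneda and Lin \cite{AL}, and was carried out for differences of solutions of nonlinear equations in \cite{AFK}. Converting such estimates into variance bounds follows Gloria and Otto \cite{GO}. We also use Nummelin's splitting \cite{Nu} and the principle behind second-order Poincar\'e inequalities \cite{Ch,LPS}.

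\subsection{Outline}
Section \ref{sec:resc} rewrites the peeling as a Markov chain of convex functions. Section \ref{sec:reg} shows that the layers are nearly parabolic down to polylogarithmic scales. Section \ref{sec:decay} proves the decay of perturbations, and Section \ref{sec:scores} transfers it to face numbers. The theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:concl} contains final comments.

\section{Rescaling and Markov dynamics}\label{sec:resc}
Write $m=d-1$, $L=\la^{\frac1{d+1}}$, $T=L^2$ and $\ka=1/400$. Times are integers in $[0,(\beta_d-\delta/2)T]$. We write $X\lesssim Y$ for $X\le C(\log\la)^CY$. A quantity is \emph{negligible} if it is $O(\la^{-A})$ for every $A$, in every $L^p$ if it is random. An event is \emph{overwhelming} if its complement has negligible probability.

\subsection{Scaling transformation}
Let $\Sigma$ be the sphere of radius $L$, with geodesic balls $B(x,r)$. Functions on $\Sigma$ are identified with their $1$-homogeneous extensions. The map $(x,h)\mapsto Lx/h$ sends the measure $(T/h)^{d+1}\mathrm dx\,\mathrm dh$ on $\Sigma\times(0,\infty)$ to $\la$ times Lebesgue measure. A convex body containing $0$ in its interior corresponds to $\{h\ge U(x)\}$, where $U$ is $L$ times its gauge. Define
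\[
G(u,e)=(u^{-d}-d\,e\,T^{-d-1})_+^{-1/d},\quad\text{so that}\quad\int_u^{G(u,e)}(T/h)^{d+1}\mathrm dh=e\ \text{ if }G(u,e)<\infty.
\]
For $T\le u\le CT$ and $e=o(T)$,
\begin{equation}\label{eq:G}
\partial_eG=(G/T)^{d+1}\in[1,C],\qquad 1\le\partial_uG\le1+Ce/T,\qquad|\partial_u^2G|\le Ce/T^2 .
\end{equation}

Given $K_1,\dots,K_{t-1}$, the points inside $K_{t-1}$ form a Poisson process there. So we may generate each hull from a fresh sample. Let the \emph{noise} $\eta=(\eta_t)_{t\ge1}$ consist of independent Poisson processes of unit intensity on $\Sigma\times\R_+$, and let $U_t$ be the largest sublinear function such that
\begin{equation}\label{eq:chain}
U_t(x)\le G(U_{t-1}(x),e)\quad\text{for all }(x,e)\in\eta_t .
\end{equation}
Started from $U_0=T$ on $\Sigma$, this increasing sequence describes $(K_t)$ in law as long as it is finite. It stays finite with overwhelming probability (Proposition \ref{prop:flat}). We set face numbers equal to $0$ otherwise, which changes their laws and moments negligibly.

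The deterministic evolution is described by
\[
F(b,A)=\alpha^{-1}(b^2\det A)^{\frac1{d+1}},\qquad a_t=\Big(1-\frac t{\beta_dT}\Big)^{-\frac{d+1}{2d}},\qquad\nu_t=\frac{Ta_t'}{(d+1)a_t}.
\]
These satisfy $F(a_t^{d+1},a_tI)=Ta_t'$ and $\partial_AF(a_t^{d+1},a_tI)=\nu_tI$. A \emph{trajectory} is a solution $(U_t)_{t\ge j_0}$ of \eqref{eq:chain} with $U_{j_0}=Ta_{j_0}$ on $\Sigma$. It describes the peeling in the ball of radius $1/a_{j_0}$. We put $V_t=U_t-Ta_t$ on $\Sigma$.

\subsection{Charts and the heat semigroup}
For a weight $W>0$, let $[f]_{l,W}=\sup|X_1\cdots X_lf|/W$, where the $X_i$ range over the rotation fields of $\Sigma$ of maximal speed at most one. We omit $W$ when $W=1$. Let $H_{s,t}=\exp\big((\int_s^t\nu)\Delta\big)$. It commutes with rotations, so it contracts each $[\cdot]_l$. We use the standard Gaussian bounds for its kernel and the derivatives of the kernel.

For $o\in\Sigma$, the \emph{chart} at $o$ is the tangent plane $\{o+v\}\cong\R^m$, with balls $B_m(v,r)$ and $B_m(r)=B_m(0,r)$. Write $\tilde f(v)=f(o+v)$ and $u_t=\tilde U_t$. If $o+v=\theta x$, we send $(x,e)$ to $(v,\theta^{-d}e)$. This preserves measure, and $G(\theta u,\theta^{-d}e)=\theta G(u,e)$. Hence $\eta_t$ induces a unit Poisson process $\eta_t^o$ on $\R^m\times\R_+$. The facets of $K_t$ become simplices on which the convex function $u_t$ interpolates points $(v,G(u_{t-1}(v),e))$.

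For $|v|\le L$, the second derivative of $\tilde f$ at $v$ in a unit direction is a positive multiple $1+O(|v|^2/T)$ of $(X^2f+f/T)(x)$. Here $X$ is the rotation along the corresponding great circle, which is within $O(|v|/L)$ of the one for $v=0$. Thus
\begin{equation}\label{eq:hess}
\Hess\tilde f(v)=\nabla^2f(o)+\frac{f(x)}TI+O\Big(|v|[f]_3+\frac{|v|}L[f]_2+\frac{|v|^2}{T^2}[f]_0\Big).
\end{equation}
Moreover, if $\Phi=Ta_t+\phi$ with $[\phi]_2\le\frac12$ and $[\phi]_0=o(T)$, then $\tilde\Phi$ is convex, with Hessian between $cI$ and $CI$ on $B_m(L)$.

\begin{lem}\label{lem:loc}
Let $u,u_+$ be convex on $\R^m$ with $u(v)\le u_+(v)$. Suppose that on $B_m(v,C_0\sqrt\om)$ both are within $\om$ of a function whose Hessian lies between $cI$ and $CI$, where $C_0$ is large in terms of $c,C$. Then every affine $g$ supporting $u_+$ at $v$ satisfies $g<u$ outside this ball.
\end{lem}
\begin{proof}
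Subtract the tangent plane at $v$ of the comparison function. Then $|g(v)|\le\om$ and $g\le C\om$ on $B_m(v,\sqrt\om)$, so $|\nabla g|\le C\sqrt\om$. The convex function $u-g$ is therefore positive on the boundary of the ball. As it is nonpositive at $v$, it is positive outside.
\end{proof}

Consequently, if $U_{t-1}$ and $U_t$ are within $\om=o(T)$ of such a $\Phi$ on $B(x,C\sqrt\om)$, the vertices $(x_i,e_i)$ of the facet above $x$ satisfy
\begin{equation}\label{eq:facet}
\dist(x,x_i)\le C\sqrt\om,\qquad e_i\le C\om.
\end{equation}
The other hemisphere plays no role, because a pointed convex cone with a bounded nonempty section in the chart is generated by that section.

Call $\eta_t$ \emph{$\rho$-dense} on a set if every ball of radius $\rho$ in it carries a point with $e\le1$. If $1\le\rho\le cL$, and on $B(x,C\rho)$ the noise $\eta_t$ is $\rho$-dense and $U_{t-1}\le\Phi$, then interpolating between points surrounding $x$ gives
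\begin{equation}\label{eq:dense}
U_t(x)\le\Phi(x)+C\rho^2 .
\end{equation}

\subsection{Good blocks}
Let $\mathcal A=\{(b,A):\frac14\le b\le A_0,\ \frac14I\le A\le A_0I\}$, where $A_0=4\max a_t^{d+1}$. Fix a $1$-net of $\Sigma$. A \emph{block} is a triple $(o,j,\ell)$ with $o$ in the net and $j,\ell$ integers. Given $(b,A)\in\mathcal A$ and a quadratic polynomial $q_0$ with Hessian $A$, let $q_t$ be the lower convex envelope of
\begin{equation}\label{eq:flatmodel}
\{(v,q_{t-1}(v)+be):(v,e)\in\eta^o_{j+t},\ |v|\le2\ell^2\}.
\end{equation}
The block is \emph{good} if, for all such choices and all $t\le\ell$,
\begin{equation}\label{eq:good}
|q_t-q_0-tF(b,A)|\le\ell^{3/4}\quad\text{on }B_m(\ell^2).
\end{equation}

\begin{lem}\label{lem:good}
A block is good with probability at least $1-Ce^{-\ell^c}$.
\end{lem}
\begin{proof}
The affine part of $q_0$ is irrelevant, and dividing by $b$ reduces to $b=1$ with $A$ in a larger compact set. First drop the restriction $|v|\le2\ell^2$. Then $(q_t)$ is in law the peeling of a Poisson process above $q_0$. By affine invariance and \eqref{eq:CS}, for fixed $A,v$ and $\sqrt\ell\le t\le\ell$, the left side of \eqref{eq:good} is at most $C\ell^{2/3}$ with probability $1-Ce^{-\ell^c}$. Smaller $t$ are covered by monotonicity. Take a union bound over $\ell^{-9}$-nets of matrices $A$ and of points of $B_m(4\ell^2)$. Convexity extends the bound to all of $B_m(2\ell^2)$.

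By Lemma \ref{lem:loc} the facets have diameter at most $C\sqrt\ell$. So, by induction, restoring the restriction does not change $q_t$ on $B_m(2\ell^2-Ct\sqrt\ell)$. Finally, the restricted dynamics contracts the supremum norm on $B_m(2\ell^2)$, which extends the bound to all $A$.
\end{proof}

Put $\ell_*=\lceil(\log T)^C\rceil$ and $\om_*=2\ell_*^{20}$. Let $\Omega_0$ be the event that all blocks with $\ell_*\le\ell\le T^{1/15}$ are good and each $\eta_t$ is $\ell_*$-dense on $\Sigma$. We take the exponent in $\ell_*$ so large that $\Omega_0$ is overwhelming and $\om_*^{-\ka/4}\le(\log T)^{-3}$.

\section{Regularity of the layers}\label{sec:reg}
From now on $\ell$ and $\om$ always exceed a large constant. We first compare a trajectory with smooth barriers.

\begin{lem}\label{lem:block}
Let $\ell\le T^{1/15}$ and $\ell^4\le\om\le T^{1-\ka}$. Let $[\phi^\pm]_0\le T^{1-\ka}$, $[\phi^\pm]_2\le\frac12$ and $[\phi^\pm]_3\le\ell^{-6}$. Suppose that $\phi^-\le V_j\le\phi^+\le\phi^-+\om$ on $B(x_0,\rho)$ and that the blocks $(o,j,\ell)$, $o\in B(x_0,\rho)$, are good. Then for $t\le\ell$, on $B(x_0,\rho-\om^{2/3})$,
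\[
H_{j,j+t}\phi^--\mathcal E(\phi^-)\le V_{j+t}\le H_{j,j+t}\phi^++\mathcal E(\phi^+),\qquad\mathcal E(\phi)=C\ell\big(\ell^{-1/4}+[\phi]_2^2+[\phi]_0/T\big).
\]
\end{lem}
\begin{proof}
Use the chart at a net point $o$ within distance $1$ of the point considered, and let $\Phi^\pm=Ta_j+\phi^\pm$. By \eqref{eq:hess} and $[\phi]_1\le CL[\phi]_2$, the function $\tilde\Phi^\pm$ is within $C$ of its Taylor polynomial on $B_m(2\ell^2)$. The Hessian of this polynomial is $A^\pm=(a_j+\phi^\pm(o)/T)I+\nabla^2\phi^\pm(o)$. Let $q_t^\pm$ be the evolution \eqref{eq:flatmodel} of this polynomial $\pm C$, with
\[
b^\pm=\big(a_j\pm C([\phi^\pm]_0+\ell^4)/T\big)^{d+1}.
\]
On $B_m(\ell^2)$ we have $|q_t^\pm-\tilde\Phi^\pm|\le C\ell$, $b^-\le(q_t^-/T)^{d+1}$ and $b^+\ge(q_t^+/T)^{d+1}$. We show by induction that $q_t^-\le u_{j+t}\le q_t^+$ on $B_m(\ell^2-Ct\sqrt\ell)$.

The vertices $(v_i,e_i)$ of the facet of $q_t^+$ above $v$ are within $C\sqrt\ell$ of $v$. At each of them $G(u_{j+t-1},e_i)\le q_{t-1}^++b^+e_i$, which gives the upper bound.

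Having the upper bound near every net point, we know from \eqref{eq:facet} that the vertices $(v_i,e_i)$ of the facet of $u_{j+t}$ above $v$ are within $C\sqrt\om$ of $v$. Let $g$ support $q_t^-$ at $v$. If $|v_i-v|\le C\sqrt\ell$, then $g\le q_{t-1}^-+b^-e_i\le G(u_{j+t-1},e_i)$ at $v_i$. Otherwise Lemma \ref{lem:loc}, applied to $\tilde\Phi^--2C$ and $q_t^-$, gives $g\le\tilde\Phi^-\le u_j$ at $v_i$. Hence $u_{j+t}(v)\ge g(v)$, which is the lower bound.

It remains to combine \eqref{eq:good} with the expansions
\begin{align*}
F(b^\pm,A^\pm)&=Ta_j'+\nu_j\Delta\phi^\pm(o)+O\big([\phi^\pm]_2^2+([\phi^\pm]_0+\ell^4)/T\big),\\
H_{j,j+t}\phi&=\phi+t\nu_j\Delta\phi+O\big(\ell^{3/2}[\phi]_3+\ell^2[\phi]_2/T\big).\qedhere
\end{align*}
\end{proof}

An \emph{$\om$-profile} is a function $\phi$ on $\Sigma$ with
\[
[\phi]_0\le T^{1-2\ka},\qquad[\phi]_2\le\om^{-\ka},\qquad[\phi]_3\le\om^{-1/2-\ka}.
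\]
We say that $U_j$ is \emph{$\om$-flat} on a set if $0\le V_j-\phi\le\om$ there for some $\om$-profile $\phi$. Put $\ell(\om)=\lceil\om^{1/20}\rceil$, and let $\tau(\om)$ be the least multiple of $\ell(\om)$ above $\om^{1+3\ka/2}$.

\begin{lem}\label{lem:improve}
There are $C_1\ge 2$ and $\vartheta<1$ with the following property. Let $\phi$ be an $\om$-profile with $\om\le T^{1-3\ka}$. Suppose that the blocks $(o,j',\ell(\om))$ with $o\in B(x_0,\rho)$ and $j\le j'\le j+\tau(\om)-\ell(\om)$ are good.
\begin{enumerate}
\item[(a)] If $|V_j-\phi|\le2\om$ on $B(x_0,\rho)$, then $|V_t-\phi|\le C_1\om$ on $B(x_0,\rho-\om^2)$ for $j\le t\le j+\om^{1+\ka}$.
\item[(b)] If $0\le V_j-\phi\le\om$ on $B(x_0,\rho)$ and $[\phi]_0+\om\le T^{1-2\ka}$, then $U_{j+\tau(\om)}$ is $\vartheta\om$-flat on $B(x_0,\rho-\om^2)$, with a profile $\phi'$ satisfying $[\phi']_0\le[\phi]_0+\om$.
\end{enumerate}
\end{lem}
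\begin{proof}
We iterate Lemma \ref{lem:block} with $\ell=\ell(\om)$ and gap $C\om$. Up to time $j+t\le j+\tau(\om)$ the radius decreases by at most $\om^2/2$, and the accumulated error is at most
\begin{equation}\label{eq:acc}
C\ell\sum_{0\le i<t/\ell}\big(\om^{-2\ka}+[H_{j,j+i\ell}\phi^\pm]_2^2\big).
\end{equation}
For (a), take $\phi^\pm=\phi\pm2\om$. Then \eqref{eq:acc} is $O(\om^{1-\ka})$, and $|H_{j,t}\phi-\phi|\le C\om$.

For (b), we claim that each ball of radius $\sqrt\om$ in $B(x_0,\rho)$ contains a ball of radius $c\sqrt\om$ on which $V_j-\phi\ge\om/4$ throughout, or one on which $V_j-\phi\le\om/2$ throughout. Indeed, if the latter fails on the concentric ball of half the radius, take the chart at a point where $V_j-\phi>\om/2$. There $V_j-\phi$ becomes convex after adding $C|v|^2$. So it is at least $\om/2-C|v|^2$ on a half-ball, which proves the claim.

Take a maximal family of disjoint balls of radius $\sqrt\om$ in $\Sigma$, and place a smooth bump of height one in the small ball chosen inside each. Balls not contained in $B(x_0,\rho)$ are treated arbitrarily. Let $\psi^-$ be the sum of the bumps of the first kind and $\psi^+$ that of the second. For a constant $\eps\le\frac14$, the functions
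\[
\phi^-=\phi+\eps\om\psi^-,\qquad\phi^+=\phi+\om-\eps\om\psi^+
\]
enclose $V_j$ on $B(x_0,\rho-2\sqrt\om)$. Since $[H_{j,j+t}\psi^\pm]_l\le C(\om+t)^{-l/2}$, the error \eqref{eq:acc} is at most $\mathcal E=C\eps^2\om+C\om^{1-\ka/2}$. With $H=H_{j,j+\tau(\om)}$, the heat kernel lower bound gives $H(\psi^-+\psi^+)\ge c$. Hence $\phi'=H\phi^--\mathcal E$ satisfies
\[
0\le V_{j+\tau(\om)}-\phi'\le(1-c\eps)\om+2\mathcal E\le\vartheta\om
\]
if $\eps$ is small. Finally, for $l=2,3$,
\[
[\phi']_l\le\om^{1-l/2-\ka}+C\om\,\tau(\om)^{-l/2}\le(\vartheta\om)^{1-l/2-\ka}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:flat}
On $\Omega_0$, every trajectory satisfies the following for $j\ge j_0$.
\begin{enumerate}
\item[(i)] $|V_j|\le\max(j-j_0,\ell_*^{20})^{0.99}$.
\item[(ii)] $U_j$ is $\om_*$-flat on $\Sigma$.
\item[(iii)] Let $j\ge j_0+\ell_*^{20}$ and $\om\le T^\ka$. Suppose that all blocks $(o',j',\ell)$ with $\om^{1/20}\le\ell\le\ell_*$, $j'+\ell\le j$ and $\dist(o,o')+j-j'\le\ell^{100}$ are good. Then $U_j$ is $\om$-flat on $B(o,\om^4)$.
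\end{enumerate}
\end{prop}
\begin{proof}
Let $t=\max(j-j_0,\ell_*^{20})$. Apply Lemma \ref{lem:block} on all of $\Sigma$, with $\ell=\lceil t^{1/20}\rceil$ and constant barriers $\pm E$. Each block replaces $E$ by $(1+C\ell/T)E+C\ell^{3/4}$. So $E\le Ct\ell^{-1/4}\le t^{0.99}$ up to time $j$, which is (i).

If $j-j_0<\ell_*^{20}$, then (ii) follows from (i) with a constant profile. Otherwise let $\om_i=\vartheta^{-i}\om$, and let $I$ be the first index with $\om_I\ge2t^{0.99}$. We have $\sum_{1\le i\le I}\tau(\om_i)\le t$ because $0.99(1+3\ka/2)<1$. By (i), the trajectory is $\om_I$-flat with a constant profile at time $j-\sum_{1\le i\le I}\tau(\om_i)$. Now apply Lemma \ref{lem:improve}(b) with $\om_I,\dots,\om_1$. The profiles remain bounded by $CT^{0.99}$. For (iii), step $i$ only involves a ball of radius $C\om_i^4$ and the $C\tau(\om_i)$ times preceding $j$, so the required blocks are good. For (ii), take $\om=\om_*$ and work on all of $\Sigma$.
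\end{proof}

A trajectory is \emph{$\om$-regular} on a set during a time interval if $|V_t-\phi|\le C_1\om$ there for a single $\om$-profile $\phi$. By (ii) and Lemma \ref{lem:improve}(a), on $\Omega_0$ trajectories are $\om_*$-regular on $\Sigma$ during each interval of length $\om_*^{1+\ka}$.

\section{Decay of perturbations}\label{sec:decay}

\subsection{The linearized dynamics}
Fix a trajectory and work on $\Omega_0$. For $x\in\Sigma$ write $x=\sum_i\gamma_ix_i$ with $\gamma_i\ge0$, where the $(x_i,e_i)\in\eta_t$ are the vertices of the facet above $x$. An operator
\[
P_tw(x)=\sum_i\gamma_i\mu_iw(x_i)
\]
is \emph{admissible} if the multipliers $\mu_i$, one for each vertex of $K_t$, satisfy $1\le\mu_i\le1+Ce_i/T$. Write $P_{s,t}=P_t\cdots P_{s+1}$. By \eqref{eq:facet}, $P_t$ has range at most $C\sqrt{\om_*}$ and $P_t1\le1+C\om_*/T$. Without its multipliers, $P_t$ would preserve linear functions.

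If two trajectories $U,U'$ share the noise $\eta_t$, then \eqref{eq:chain} shows that $w=U-U'$ satisfies
\begin{equation}\label{eq:sandwich}
P_tw_{t-1}\le w_t\le P_t'w_{t-1}.
\end{equation}
Here $P_t$ and $P_t'$ are admissible for $U$ and $U'$, the multipliers being difference quotients of $G$.

\begin{lem}\label{lem:cons}
Let $\om\le T^\ka$ and $t\le\ell=\lceil\om^{1+\ka/2}\rceil$. Suppose that the trajectory is $\om$-regular on $B(x,\om^2)$ during $[j,j+t]$ and that a block $(o,j,\ell)$ with $\dist(o,x)\le1$ is good. If $\log W$ is $\om^{-2}$-Lipschitz, then
\[
|(P_{j,j+t}-H_{j,j+t})f|(x)\le C\ell\,W(x)\Big(\om^{-\ka/4}[f]_{2,W}+\sqrt\ell\,[f]_{3,W}+[f]_{0,W}/T\Big).
\]
\end{lem}
\begin{proof}
Let $M_0$ be the image of $x$ in the chart at $o$. Given $M_i$, choose $(M_{i+1},e_{i+1})$ among the vertices of the facet of $u_{j+t-i}$ above $M_i$, with the barycentric coordinates as probabilities. With the noise frozen, $M$ is a martingale with steps at most $C\sqrt\om$. Denote its expectation by $\mathbf E$. Let $b=a_j^{d+1}$, $\mathcal C=b\,\mathbf E\sum_{i\le t}e_i$, and let $Q$ be the covariance matrix of $M_t$. By construction and \eqref{eq:G},
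\[
u_{j+t}(M_0)=\mathbf Eu_j(M_t)+(1+O(\om^{-\ka}))\,\mathcal C .
\]
On the range of the walk, regularity gives $u_{j+i}=\tilde\Phi+iF(b,a_jI)+O(\om)$ with $\Hess\tilde\Phi=a_jI+O(\om^{-\ka})$. It follows first that $\tr Q+\mathcal C\le C\ell$, and then that
\begin{equation}\label{eq:cost}
\tfrac12a_j\tr Q+\mathcal C=tF(b,a_jI)+O(\om).
\end{equation}
The same argument started from $M_i$ gives $\mathbf E[|M_t-M_i|^2\mid M_i]\le C\ell$. So $M$ has BMO norm $O(\sqrt\ell)$, and the John--Nirenberg inequality \cite{Ga} gives $\mathbf E|M_t-M_0|^3\le C\ell^{3/2}$.

Now use the same walk in \eqref{eq:flatmodel} with an arbitrary Hessian $A$. Convexity gives $q_t(M_0)\le\mathbf Eq_0(M_t)+\mathcal C$. By \eqref{eq:good} and \eqref{eq:cost},
\[
t\big(F(b,A)-F(b,a_jI)\big)\le\tfrac12\tr\big((A-a_jI)Q\big)+C\om .
\]
Let $A-a_jI$ range over the symmetric matrices of norm $\om^{-\ka/4}$. This yields $Q=2t\nu_jI+O(\ell\om^{-\ka/4})$.

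In the chart, $P_{j,j+t}f$ equals $\mathbf E[\tilde f(M_t)\prod\mu_i]$ at $M_0$, and $\mathbf E\prod\mu_i-1\le C\mathcal C/T\le C\ell/T$. Taylor's formula and \eqref{eq:hess} complete the proof.
\end{proof}

\subsection{A minorization}
Lemma \ref{lem:cons} concerns smooth functions. To remove microscopic oscillations, we show that all the walks started in a large ball can reach one common vertex. We use rare places where $s$ consecutive noises resemble a lattice, $s$ being a large constant.

Give $\R^m$ the squared norm $s^2\sum_{0\le i<l\le m}(n_i-n_l)^2$, where $n_0=0$. Then $\Z^m$ becomes a Euclidean lattice $\mathcal L$ of mesh comparable to $s$. Interpolate each square linearly between the integers. This shows that the lower convex envelope of the squared norm on $\mathcal L$ is affine exactly on the cells of the arrangement $\{n_i-n_l\in\Z\}$. These cells are unimodular simplices. Fix one, with barycentre $\bar v$ and vertices $\bar v+\sigma_1,\dots,\bar v+\sigma_d$, and put $\mathcal L_i=\mathcal L+(i-1)\bar v$.

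For a net point $o$, we say that the \emph{trial} $(o,j)$ succeeds if the following hold.
\begin{enumerate}
\item[(T1)] Every block $(o',j',\ell)$ with $s^{1/20}\le\ell\le\ell_*$, $\dist(o,o')+|j-j'|\le\ell^{100}$ and $(j',j'+\ell]\cap(j,j+s]=\varnothing$ is good.
\item[(T2)] For $1\le i\le s$, inside $B_m(s^3)\times[0,s^3]$ the process $\eta_{j+i}^o$ has exactly one point in each set $B_m(v,\frac1s)\times[0,\frac1s]$, $v\in\mathcal L_i$, contained in that region, and no other point.
\item[(T3)] For $1\le i\le s$ and $s^{3.9}\le\om\le\ell_*^3$, the noise $\eta_{j+i}$ is $\om^{1/3}$-dense on $B(o,\om^4)$.
\end{enumerate}
For large $s$, (T1) has probability at least $\frac12$ by Lemma \ref{lem:good}, and it is independent of (T2) and (T3). Condition (T2) has a fixed positive probability. Given (T2), condition (T3) has probability at least $\frac12$: a ball of radius comparable to $\om^{1/3}$ contains either a prescribed point or a comparable ball on which the noise is unconditioned. So a trial succeeds with probability at least $c$.

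A trial depends only on the noise above $B(o,\ell_*^{101})$. Put $R=\ell_*^{102}$ and $\tau=R^2$. Let $\Omega\subset\Omega_0$ be the event that moreover, for every $j$, each ball of radius $R$ contains two successful trials at distance at least $3\ell_*^{101}$. Such a ball contains $c\ell_*$ independent trials, so $\Omega$ is overwhelming.

\begin{lem}\label{lem:minor}
There is $p=R^{-C}$ with the following property. On $\Omega_0$, let the trial $(o,j)$ succeed, and let $x_*$ be the position of the point of $\eta_{j+1}$ prescribed near $o$. Then for every trajectory with $j\ge j_0+\ell_*^{20}$ and every $w\ge0$,
\[
P_{j,j+\tau}w\ge p\,w(x_*)\quad\text{on }B(o,3R).
\]
\end{lem}
\begin{proof}
\emph{Step 1: the lattice layers.} By Proposition \ref{prop:flat}(iii) with $\om=s$, we have $u_j=\frac12a_j|v|^2+\phi_1+O(s)$ on $B_m(s^3)$, where $|\Hess\phi_1|\le Cs^{-\ka}$. Define
\[
\phi_{i+1}(v)=\frac1d\sum_l\Big(\phi_i(v+\sigma_l)+\frac12a_j|\sigma_l|^2\Big).
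\]
These functions obey the same Hessian bound. We claim that for $i\le s$, above $B_m(s^3/2-Cis)$, the prescribed points of $\eta_{j+i}^o$ have heights $\frac12a_j|v|^2+\phi_i+O(s)$, and the facets of $u_{j+i}$ are the slightly displaced simplices of $\mathcal L_i$.

Suppose the heights have this form. On any ball of radius $Cs$ they differ by $o(s^2)$ from a paraboloid with Hessian $a_jI$. So the plane through a displaced simplex passes below the other points in that ball. Farther away it passes below $u_{j+i-1}$, by the proof of Lemma \ref{lem:loc}. This identifies the facets. Next, each prescribed point of $\eta_{j+i+1}^o$ has barycentric coordinates $\frac1d+O(s^{-2})$ in one of these facets. The error in its height is therefore an average of previous errors plus $O(1)$, and the claim follows by induction.

In particular, the value of $P_{j,j+i+1}w$ at such a point is at least $\frac1{2d}$ times the sum of the values of $P_{j,j+i}w$ at the vertices of that facet. By unimodularity, every point of $\mathcal L_s$ in $-(s-1)\conv(\sigma_1,\dots,\sigma_d)$ can be joined to $0$ by $s-1$ steps $\sigma_l$. Hence
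\[
P_{j,j+s}w\ge c(2d)^{-s}w(x_*)\quad\text{on }B(o,c's^2),
\]
where $c'$ does not depend on $s$.

\emph{Step 2: spreading.} Let $c's^2\le\rho\le R$ and $\om=(16\rho^2)^{1/(1+\ka)}\ge s^{3.9}$. By Proposition \ref{prop:flat}(iii), $U_j$ is $\om$-flat on $B(o,\om^4)$, with some profile $\phi$. By \eqref{eq:dense} and (T3) or $\Omega_0$, the next $s$ steps raise its upper barrier by at most $Cs\,\om^{2/3}=o(\om)$. So $|V_{j+s}-\phi|\le2\om$ on $B(o,\om^4/2)$. Lemma \ref{lem:improve}(a) now gives $\om$-regularity on $B(o,\om^3)$ during $[j+s,j+s+16\rho^2]$.

Take $t,t'$ in this interval with $t'-t\ge\rho^2$, and a smooth bump $f$ of height one in $B(o,\rho)$. Telescoping Lemma \ref{lem:cons} over consecutive blocks gives, on $B(o,12\rho)$,
\[
P_{t,t'}f\ge H_{t,t'}f-C\big(\om^{-\ka/4}+\sqrt\ell/\rho+\rho^2/T\big)\ge c,
\]
since $\sqrt\ell/\rho\le C\om^{-\ka/4}$ and $s$ is large. So the radius of positivity doubles in time $\lceil\rho^2\rceil$ at the cost of a constant factor. We double $O(\log R)$ times, until $\rho\in(R/4,R/2]$, and finish with one more step ending at $t'=j+\tau$.
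\end{proof}

\subsection{The decay estimate}
We measure a perturbation by
\[
\|w\|_{x,r}=\inf_{g\text{ linear}}\ \sup_{B(x,r)}|w-g|+\frac1T\sup_{B(x,r)}|w| .
\]
For $t\ge1$ let $W_t^{x_0}(x)=t^{m/2}(t+\dist(x,x_0)^2)^{-m}$. Its integral is bounded and its logarithm is $m/\sqrt t$-Lipschitz. Also, for $u\ge1$ and $l\le3$,
\begin{equation}\label{eq:conv}
[H_{j,j+u}f]_{l,W_{t+u}}\le Cu^{-l/2}[f]_{0,W_t}.
\end{equation}
For $u\le t$ this follows from the Gaussian bounds and the Lipschitz property. For $u>t$, split the integral at distance $\max(\sqrt u,\dist(x,x_0)/2)$ from $x_0$. Use $\int W_t\le C$ inside and $W_t\le CW_u(x)$ outside.

\begin{prop}\label{prop:decay}
Let $(w_t)_{t\ge j}$ be either $P_{j,t}w_j$ for a noise in $\Omega$, or the difference of two trajectories whose noises lie in $\Omega$ and differ by at most one point, at a time $\le j$. Then for $1\le r\le L$,
\[
\|w_t\|_{x,r}\lesssim\frac{r^2\|w_j\|_\infty}{t-j+1}.
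\]
If $w_j$ vanishes outside $B(x_0,\om_*)$, then also
\[
\|w_t\|_{x,r}\lesssim r^{2d}\|w_j\|_\infty\frac{W_{t-j+1}^{x_0}(x)}{t-j+1}.
\]
\end{prop}
\begin{proof}
During a polylogarithmic time, $\|w\|_\infty$ at most doubles and the support grows by a polylogarithmic amount. So we may discard an initial interval, of length between $\ell_*^{20}$ and $\ell_*^{20}+\tau$, such that the remaining time splits into periods of length $\tau$. Let $w^i$ be the function at the start of period $i$, and $H^i$ the heat operator of that period. Put $W^i=1$ for the first assertion, and $W^i=W^{x_0}_{t_0+i\tau}$ with $t_0=(\tau^2/p)^3$ for the second.

We have $w^{i+1}=\mathbf P^iw^i$, where $\mathbf P^i$ is a product of admissible operators or, by \eqref{eq:sandwich}, a pointwise convex combination of two such products. It is positive, with range at most $\tau^2$. Telescoping Lemma \ref{lem:cons} with $\om=\om_*$, and writing $\eps_*=\om_*^{-\ka/4}$, we get
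\begin{equation}\label{eq:period}
[(\mathbf P^i-H^i)f]_{0,W^i}\le C\eps_*\big(\tau[f]_{2,W^i}+\tau^{3/2}[f]_{3,W^i}\big)+C\frac\tau T[f]_{0,W^i}.
\end{equation}

Each ball of radius $R$ contains a trial that succeeds for both noises. Let $(\chi_a)$ be a smooth partition of unity subordinate to the balls of radius $2R$ about an $R$-net. Lemma \ref{lem:minor} provides points $x_a$ such that $\mathbf P^i-pS^i$ is positive, where $S^iw=\sum_a\chi_aw(x_a)$. By \eqref{eq:period}, its mass is at most $1-p+C\tau/T$. The weights change by a factor $1+o(p)$ over its range and over one period. Therefore
\[
(\mathbf P^i-pS^i)W^i\le(1-p/2)W^{i+1}.
\]

Decompose $w^i=\phi^i+\zeta^i$ by setting $\phi^0=0$ and
\[
\phi^{i+1}=H^i\phi^i+pS^i\zeta^i,\qquad\zeta^{i+1}=(\mathbf P^i-pS^i)\zeta^i+(\mathbf P^i-H^i)\phi^i .
\]
Normalize $[w^0]_{0,W^0}=1$ and put $y_i=p[\zeta^i]_{0,W^i}$. The functions $S^i\zeta^i$ are smooth at scale $R=\sqrt\tau$, so \eqref{eq:conv} gives
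\begin{equation}\label{eq:phi}
[\phi^i]_{l,W^i}\le C\sum_{a<i}y_a\big((i-a)\tau\big)^{-l/2}.
\end{equation}
With $g_i=p(1-p/2)^i$, the recursion for $\zeta$ and \eqref{eq:period} now yield
\[
y_i\le g_i+C\sum_{a<b<i}g_{i-1-b}\,y_a\Big(\frac{\eps_*}{b-a}+\frac\tau T\Big).
\]
We have $\sum g_i\le2$, $i\le CT/\tau$ and $\eps_*\log^2T\to0$. Summing over $i$ and applying Gronwall's lemma gives $\sum y_i\le C$. Next, since $g_i\le2/(i+1)$, the number $\bar y=\max(i+1)y_i$ satisfies $\bar y\le C\log T+C\eps_*(\log T)^2\bar y$. Hence $y_i\lesssim1/(i+1)$.

By \eqref{eq:phi}, each of $[\zeta^i]_{0,W^i}$, $[\phi^i]_{2,W^i}$ and $[\phi^i]_{0,W^i}/T$ is $\lesssim1/(i+1)$. Both assertions follow from Taylor's formula, because $\tau$, $1/p$ and $t_0$ are polylogarithmic and $W^i\le Cr^{2m}W^i(x)$ on $B(x,r)$.
\end{proof}

\section{Scores and difference operators}\label{sec:scores}
Let $N$ be the number of $k$-faces at time $n$ of a trajectory, and let $\cF_t=\sigma(\eta_1,\dots,\eta_t)$. Take $1\le J\le\min(n-j_0,T^{c_1})$ and put $r=(J\om_*)^2$ and $\|\cdot\|_x=\|\cdot\|_{x,10r}$. The constant $c_1$ is so small that the fixed powers $r^C$ below are at most $L^{1/10}$. Let $Z_{q,J}$ be the $q$-th conditional cumulant of $N$ given $\cF_{n-J}$.

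\subsection{Local scores}
Let $\mu$ be the measure on $\Sigma$ that gives to each vertex of $K_n$ the number of $k$-faces containing it, divided by $k+1$. Put $\xi(x)=\int\chi(x,x')\mu(\mathrm dx')$, where $\chi$ is the probability kernel proportional to $(1-\dist)_+$. Then $N=\int_\Sigma\xi$.

Call a value $U$ of $U_{n-J}$ \emph{regular} if $|U-Ta_{n-J}-\phi|\le C_1\om_*$ on $\Sigma$ for some $\om_*$-profile $\phi$. Regular functions form a convex set. Fix one. If the last $J$ noises are $\ell_*$-dense, then \eqref{eq:dense} and \eqref{eq:facet} show that the later facets have diameter at most $C\sqrt{J\om_*}$, and that their vertices have $e\le CJ\om_*$. By induction, deleting the noise outside $B(x,r)\times[0,r]$ then leaves $\xi(x)$ unchanged.

Let $\hat\xi(x)$ be the score after this deletion, capped at $r^C$, and zero if undefined. With overwhelming probability $\hat\xi=\xi$ everywhere. Joint cumulants vanish when their arguments split into independent groups. So for $q\le3$, up to a negligible error,
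\begin{equation}\label{eq:Z}
Z_{q,J}=\int_\Sigma\psi_q(x,U)\,\mathrm dx,\qquad\psi_q(x,U)=\cum_q\big(\hat\xi(x),\hat N_x,\dots,\hat N_x\big),\quad\hat N_x=\int_{B(x,5r)}\hat\xi .
\end{equation}

We shall need an anti-concentration bound. Consider $d+1$ points $(v_l,e_l)$ of the last noise in $B_m(10r)\times[0,r]$, with heights $h_l=G(u_{n-1}(v_l),e_l)$. Let $(c_l)$ be the affine dependence of the $v_l$, normalized by $\max|c_l|=1$. The signs of the sums $\sum c_lh_l$ determine the facets. Since $\partial_eG\ge1$, Mecke's formula gives
\begin{equation}\label{eq:anti}
\P\Big(\Big|\sum c_lh_l\Big|\le\eps\text{ for some such tuple}\ \Big|\ \cF_{n-1}\Big)\le r^C\eps .
\end{equation}
This remains true after adding one deterministic point, because at least two of the $|c_l|$ are at least $1/d$.

\begin{lem}\label{lem:score}
The following bounds hold up to negligible errors.
\begin{enumerate}
\item[(a)] Run $J$ steps from regular functions $U,U'$, with parameters $T\le T'\le2T$, a common $r$, and the same noise in the charts at $x$. Suppose that on $B_m(10r)$ we have $|u-u'-g|\le\eps$ for some affine $g$, and $|u/T-u'/T'|\le\eps$. If $T\ne T'$, suppose also $\eps\ge1/T$. Then the final triangulations differ above $B_m(7r)$ with probability at most $r^C\eps$, and $|\psi_q(x,U)-\psi_q(x,U')|\le r^C\eps$. For $T=T'$ one may take $\eps=C\|U-U'\|_x$.
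\item[(b)] For $J=1$ and regular functions $U^{ab}$, $a,b\in\{0,1\}$,
\[
\Big|\sum(-1)^{a+b}\psi_1(x,U^{ab})\Big|\lesssim\Big\|\sum(-1)^{a+b}U^{ab}\Big\|_x+\max_b\|U^{1b}-U^{0b}\|_x\,\max_a\|U^{a1}-U^{a0}\|_x .
\]
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $\eps_t$ be the supremum of $|u_t-u_t'-g|$ over a ball that shrinks by $C\sqrt{J\om_*}$ at each step. The increment $G(u,e)-u$ is $e$ times a smooth function of $(u/T,e/T)$. So for $e\le r$ the increments of the two systems differ by at most $Cr(r\eps+\eps_t/T)$. Testing each envelope on the facets of the other gives $\eps_{t+1}\le\eps_t+Cr(r\eps+\eps_t/T)$. At the last step the heights therefore differ by $g+O(r^3\eps)$, and \eqref{eq:anti} gives the first claim. The second follows because the scores are bounded by $r^C$. When $T\ne T'$, the kernels defining them differ in the chart by only $O(r^C/T)$.

(b) Let $f$ be the score at $x$ computed from all the points above $B_m(r)$. These form a Poisson process of intensity $\pi(h)\mathbf 1_{h>u(v)}$, where $\pi(h)=(T/h)^{d+1}$. The mean $\Psi(u)=\E f$ differs negligibly from $\psi_1(x,U)$. Let $\Theta_u(v,e)$ be the mean change of $f$ when the noise point $(v,e)$ is added. It is bounded by $r^C$, and is negligible for $e>r$. The proof of (a) gives $|\Theta_u-\Theta_{u'}|\le r^C\|U-U'\|_x$, up to a negligible error.

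For affine $g$, subtracting $\theta g$ from all heights does not change $f$. So $\Psi(u+\theta w)$ is the mean of $f$ under the intensity $\pi(h+\theta g)\mathbf 1_{h>u+\theta(w-g)}$. The perturbation formula for Poisson processes \cite[Chapter 19]{LP2} gives
\[
\Psi'(u)[w]=-\int(w-g)\,\pi(u)\,\Theta_u(v,0)\,\mathrm dv-(d+1)\iint\frac{g(v)}{G(u(v),e)}\,\Theta_u(v,e)\,\mathrm de\,\mathrm dv .
\]
Choose $g$ optimal in the definition of $\|w\|_x$. We obtain $|\Psi'(u)[w]|\lesssim\|w\|_x$ and $|\Psi'(u)[w]-\Psi'(u')[w]|\lesssim\|w\|_x\|U-U'\|_x$. Now integrate along the segments from $U^{0b}$ to $U^{1b}$ for $b=0,1$, and subtract.
\end{proof}

\subsection{Adding one or two points}
Regard $\eta$ as a single Poisson process of points $z=(t_z,x_z,e_z)$, ordered lexicographically by $(t_z,e_z)$. Only points with $e_z\le T$ affect the chain, and we integrate over these. Write $D_zf=f(\eta+\delta_z)-f(\eta)$, and let $\eta_{<z}$ be the part of $\eta$ preceding $z$. We use the covariance identity of Last and Penrose \cite[Theorem 1.5]{LP1}: for square integrable $f,g$,
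\begin{equation}\label{eq:LP}
\Cov(f,g)=\E\int\E[D_zf\mid\eta_{<z}]\,\E[D_zg\mid\eta_{<z}]\,\mathrm dz .
\end{equation}
By Mecke's formula, the noises $\eta$, $\eta+\delta_y$, $\eta+\delta_z$ and $\eta+\delta_y+\delta_z$ all lie in $\Omega$ outside a set of negligible $\P\otimes\mathrm dy\otimes\mathrm dz$ measure. The $Z_{q,J}$ are bounded by a power of $\la$. So this set only contributes negligible errors, which we omit.

\begin{prop}\label{prop:diff}
Let $Y=\E[N\mid\cF_{n-1}]$. For $q\le3$, $t_z\le n-J$ and $t_y<n$,
\[
|D_zZ_{q,J}|\lesssim\frac{J^C\,\mathbf 1_{e_z\le\om_*^2}}{n-J-t_z+1},\qquad\qquad\int\E\big[|D_yD_zY|\bigm|\eta_{<y}\big]\,\mathrm dz\lesssim\frac{\mathbf 1_{e_y\le\om_*^2}}{n-t_y}.
\]
\end{prop}
\begin{proof}
By \eqref{eq:facet}, $D_zU_{t_z}$ is $O(\om_*)$, is supported in $B(x_z,C\sqrt{\om_*})$, and vanishes if $e_z>\om_*^2$. Proposition \ref{prop:decay} gives
\begin{equation}\label{eq:first}
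\|D_zU_t\|_x\lesssim J^C\eps_t^z(x),\qquad\eps_t^z=\frac{W^{x_z}_{t-t_z+1}}{t-t_z+1}.
\end{equation}
The first bound follows from \eqref{eq:Z} and Lemma \ref{lem:score}(a).

For the second, take $J=1$. Estimate \eqref{eq:first} holds with or without $y$ added, and likewise with $y$ and $z$ exchanged. The function $E_t=D_yD_zU_t$ vanishes before $t_1=\max(t_y,t_z)$. Let $P_t$ be the admissible operator of the unperturbed trajectory with multipliers $\partial_uG(U_{t-1},e)$, and put $\mathcal S_t=E_t-P_tE_{t-1}$. We claim that
\begin{equation}\label{eq:source}
\E\Big[\sup_{B(x,1)}|\mathcal S_t|\Bigm|\eta_{<y}\Big]\lesssim\eps_t^y(x)\,\eps_t^z(x),\qquad t\ge t_1 .
\end{equation}

Let $t>t_1$. If $g$ is optimal for $\|w\|_x$, then every admissible operator $P$ satisfies $|Pw-g|\lesssim\|w\|_x$ on $B(x,1)$. Hence \eqref{eq:sandwich} and \eqref{eq:first} give $|\mathcal S_t|\lesssim\min(\eps_t^y,\eps_t^z)$ there. If the four triangulations at time $t$ agree above $B(x,1)$, then $\mathcal S_t$ comes only from the nonlinearity of $G$. In that case the bound on $\partial_u^2G$ in \eqref{eq:G} gives $|\mathcal S_t|\lesssim\eps_t^y\eps_t^z$. The event that the four functions at time $t-1$ are regular and satisfy \eqref{eq:first} belongs to $\cF_{t-1}$. On this event, Lemma \ref{lem:score}(a) shows that the triangulations disagree with conditional probability $\lesssim\max(\eps_t^y,\eps_t^z)$. This proves \eqref{eq:source} for $t>t_1$.

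If $t=t_z>t_y$, then $\mathcal S_t$ is supported in $B(x_z,C\sqrt{\om_*})$, where $1\lesssim\eps_t^z$. It is the difference of the functions $D_yU_t$ with and without $z$. Both are within $\lesssim\eps_t^y$ of the same linear function, so \eqref{eq:source} holds. The case $t=t_y>t_z$ is symmetric. If $t=t_y=t_z$, then $\mathcal S_t=O(\om_*)$ is supported near both points, and \eqref{eq:source} holds again.

Now $E_{n-1}=\sum_tP_{t,n-1}\mathcal S_t$. Split each $\mathcal S_t$ over cells of unit size, and apply Proposition \ref{prop:decay} and Lemma \ref{lem:score}(b). We get
\[
\E\big[|D_yD_zY|\bigm|\eta_{<y}\big]\lesssim\mathbf 1_{e_y,e_z\le\om_*^2}\sum_{t_1\le t<n}\frac1{n-t}\int_\Sigma\eps_t^y\eps_t^z .
\]
The integral of $\eps_t^z(x)$ over $\{z:t_z\le t,\ e_z\le\om_*^2\}$ is $\lesssim1$. It remains to note that
\[
\sum_{t_y\le t<n}\frac1{(n-t)(t-t_y+1)}\lesssim\frac1{n-t_y}.\qedhere
\]
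\end{proof}

\begin{prop}\label{prop:old}
Let $\bar Z=Z_{1,J}-\E N$ and $\sigma_J^2=\Var\bar Z$. Then
\[
\sigma_J^2\lesssim L^m/J,\qquad\Var Z_{2,J}\lesssim L^m,\qquad\Var Z_{3,J}\lesssim J^CL^m,
\]
and $|\E e^{i\theta\bar Z}-e^{-\sigma_J^2\theta^2/2}|\lesssim|\theta|^3L^mJ^{-1/2}$ for all real $\theta$.
\end{prop}
\begin{proof}
We have $|D_zY|\lesssim\mathbf 1_{e_z\le\om_*^2}/(n-t_z)$. Together with \eqref{eq:LP} and Proposition \ref{prop:diff}, this gives the bounds on $\sigma_J^2$, $\Var Z_{3,J}$ and $\Var Z_{2,1}$. For a set $I$ of times before $n$, put
\[
\Gamma_I=\int_{t_z\in I}D_zY\ \E[D_zY\mid\eta_{<z}]\,\mathrm dz .
\]
We have $D_y\E[D_zY\mid\eta_{<z}]=\mathbf 1_{y<z}\E[D_yD_zY\mid\eta_{<z}]$. So the product rule and Proposition \ref{prop:diff} give $|\E[D_y\Gamma_I\mid\eta_{<y}]|\lesssim\mathbf 1_{e_y\le\om_*^2}/(n-t_y)$. By \eqref{eq:LP}, $\Var\Gamma_I\lesssim L^m$. Applying \eqref{eq:LP} conditionally shows that $Z_{2,J}=\E[Z_{2,1}+\Gamma_{(n-J,n)}\mid\cF_{n-J}]$, which proves the bound on $\Var Z_{2,J}$.

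Finally, let $\varphi_J(\theta)=\E e^{i\theta\bar Z}$ and $\Gamma=\Gamma_{(j_0,n-J]}$, whose mean is $\sigma_J^2$. Apply \eqref{eq:LP} to $\bar Z$ and $e^{i\theta\bar Z}$, and expand $e^{i\theta D_z\bar Z}-1$. Since $D_z\bar Z=\E[D_zY\mid\cF_{n-J}]$ for $t_z\le n-J$, we obtain
\[
\big|\varphi_J'(\theta)+\theta\,\E[\Gamma e^{i\theta\bar Z}]\big|\lesssim\theta^2L^m/J^2 .
\]
Moreover, $|\Cov(\Gamma,e^{i\theta\bar Z})|\le|\theta|\sigma_J\sqrt{\Var\Gamma}$. Hence $|\varphi_J'+\theta\sigma_J^2\varphi_J|\lesssim\theta^2L^mJ^{-1/2}$, and integrating gives the last claim.
\end{proof}

Letting $\theta\to0$ gives $|\cum_3\bar Z|\lesssim L^mJ^{-1/2}$. Also $\Var N=\E Z_{2,J}+\sigma_J^2$ and $\cum_3N=\E Z_{3,J}+3\Cov(\bar Z,Z_{2,J})+\cum_3\bar Z$. Therefore
\begin{equation}\label{eq:total}
|\cum_qN-\E Z_{q,J}|\lesssim L^mJ^{-1/2},\qquad q=1,2,3 .
\end{equation}

\section{Proofs of the main results}\label{sec:proofs}

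\subsection{Non-degeneracy}
Adding a point that lies beyond exactly one facet of a simplicial polytope increases the number of $k$-faces by $s_k$, where $s_k=\binom dk$ for $k\le d-2$ and $s_{d-1}=d-1$. Local modifications were used to bound variances from below in \cite{R}. Here we apply one to $\varphi(\theta)=\E e^{i\theta(N-\E N)}$.

\begin{lem}\label{lem:char}
For $|\theta|\le\pi/s_k$, up to a negligible error, $|\varphi(\theta)|\le\exp\big(-\theta^2L^m(\log\la)^{-C}\big)$.
\end{lem}
\begin{proof}
Take $J=1$ and condition on a regular $U_{n-1}$. Choose $c(L/r)^m$ cells $B(x_i,r)\times[0,r]$ whose centres are $5r$ apart. Split $\eta_n$ into independent Poisson processes $\eta'$ and $\eta''$, where $\eta''$ is uniform on the cells with mean one in each. With overwhelming probability $\eta'$ is $\ell_*$-dense. Given such an $\eta'$, the changes of $N$ caused by $\eta''$ in the different cells are additive and independent.

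Call a cell \emph{generic} if, in the chart at $x_i$, its points of $\eta'$ have $e\ge\eps$, any $d$ of them span a simplex of volume at least $\eps$, and any $d+1$ of them satisfy $|\sum c_lh_l|\ge\eps$. For a suitable $\eps=r^{-C}$, Mecke's formula and \eqref{eq:anti} show that the cells are generic independently, each with probability at least $\frac12$. So with overwhelming probability a quarter of them are generic.

In a generic cell, let $g$ be the plane of the facet above $x_i$ formed by $\eta'$. By convexity, $g\ge u_{n-1}+\eps$ on this facet. Where all barycentric coordinates exceed $\frac1{2d}$, the plane $g$ lies at least $\frac\eps{2d}$ above the plane of each adjacent facet. A point in that region at depth less than $\frac\eps{2d}$ below $g$ thus sees exactly one facet, since the visible facets are connected through ridges. Such noise points have measure at least $c\eps^2$.

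So the change of $N$ in this cell takes each of the values $0$ and $s_k$ with probability at least $r^{-C}$. Its characteristic function has modulus at most $1-r^{-C}\theta^2$ for $|\theta|\le\pi/s_k$. Multiplying over the generic cells gives the lemma.
\end{proof}

Since $|\varphi(\theta)|^2\ge1-\theta^2\Var N$, the lemma bounds the variance from below. By \eqref{eq:facet}, on $\Omega_0$ there are at least $cL^m\om_*^{-m/2}$ vertices, which bounds the mean from below. Thus
\begin{equation}\label{eq:lower}
L^m\lesssim\E N,\qquad L^m\lesssim\Var N .
\end{equation}

\subsection{Proof of Theorem \ref{thm:1}}
We treat the first three cumulants together, since the third is needed for Theorem \ref{thm:2}. Write $\mathfrak c_q(n,\la)=\cum_qN_{n,k,\la}$.

\emph{Step 1: shallow layers.} Let $n\le T^{c_1}$ and $J=n$. By \eqref{eq:Z} and rotation invariance, $\mathfrak c_q(n,\la)=|\Sigma|\,\psi_q(x,U_0)$ up to a negligible error. In a chart, $u_0=T\sqrt{1+|v|^2/T}$. So Lemma \ref{lem:score}(a) applies to $T\le T'\le2T$ with $g=T-T'$ and $\eps=Cr^4/T$. Summing over dyadic values of $T$, we find numbers $c_{q,n}$ such that
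\begin{equation}\label{eq:shallow}
|L^{-m}\mathfrak c_q(n,\la)-c_{q,n}|\le Cn^C/L .
\end{equation}
Since $|\psi_q|\le r^C$, taking $T$ to be a power of $n+C$ also gives $|c_{q,n}|\le Cn^C$.

\emph{Step 2: forgetting the past.} For $2\le M\le n$, let $U^{(M)}$ be the trajectory started at time $n-M$, and let $J\le M/2$. If $M\le M'\le\min(2M,n)$, then Proposition \ref{prop:flat}(i) gives $|U^{(M')}-U^{(M)}|\lesssim M^{0.99}$ at time $n-M$. By Proposition \ref{prop:decay} and a dyadic sum, on $\Omega$,
\[
\big\|U^{(n)}_{n-J}-U^{(M)}_{n-J}\big\|_x\lesssim J^CM^{-0.01}.
\]
The trajectory $U^{(M)}$ is the peeling in the ball of radius $1/a_{n-M}$. By scaling, this is the peeling in the unit ball with intensity $\la'=\la a_{n-M}^{-d}$, and $(\la')^{m/(d+1)}=\Lambda_{n-M,\la}$. Apply \eqref{eq:total} and \eqref{eq:Z} to both trajectories, and use Lemma \ref{lem:score}(a). This gives
\[
|\mathfrak c_q(n,\la)-\mathfrak c_q(M,\la')|\lesssim L^m\big(J^{-1/2}+J^CM^{-0.01}\big).
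\]
Take $J$ comparable to a small power of $M$. Using \eqref{eq:shallow} and $\Lambda_{n-M,\la}/\Lambda_{n,\la}=1+O(M/T)$, we obtain
\begin{equation}\label{eq:deep}
\Big|\frac{\mathfrak c_q(n,\la)}{\Lambda_{n,\la}}-c_{q,M}\Big|\lesssim M^{-c}+\frac{M^C}L,\qquad2\le M\le\min(n,T^{c_1/2}).
\end{equation}

\emph{Step 3: convergence.} For large $M$ and $M\le n\le2M$, choose $L$ to be a large power of $M$ in \eqref{eq:shallow} and \eqref{eq:deep}. Then $|c_{q,n}-c_{q,M}|\le CM^{-c}$. Hence $c_{q,n}=c_{q,\infty}+O(n^{-c})$ for some finite $c_{q,\infty}$. Now fix a small $c_2>0$. Use \eqref{eq:shallow} for $n\le L^{c_2}$, and \eqref{eq:deep} with $M=\lfloor L^{c_2}\rfloor$ otherwise. Uniformly in the range \eqref{eq:range},
\begin{equation}\label{eq:cum}
\mathfrak c_q(n,\la)=\big(c_{q,n}+O(\la^{-c})\big)\Lambda_{n,\la},\qquad q=1,2,3 .
\end{equation}

\emph{Step 4: positivity.} For $q=1,2$, the estimates \eqref{eq:lower} and \eqref{eq:cum} give $c_{q,n}\ge(\log\la)^{-C}-C\la^{-c}$ whenever $\la$ is large and \eqref{eq:range} holds. So each $c_{q,n}$ is positive. Taking $\la=n^{d+1}$ with $n$ large, we also get $c_{q,\infty}\ge(\log n)^{-C}-Cn^{-c}>0$. The theorem follows with $C_{n,k,d}=c_{1,n}$ and $C'_{n,k,d}=c_{2,n}$. \qed

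\subsection{Proof of Theorem \ref{thm:2}}
Let $J=\min(n,\lfloor T^{c_1}\rfloor)$, $Z_q=Z_{q,J}$ and $\sigma^2=\Var N$. If $J=n$, the $Z_q$ are deterministic, so the errors in Proposition \ref{prop:old} and \eqref{eq:total} vanish. In all cases, \eqref{eq:total} and \eqref{eq:cum} show that $\sigma^2$ and $\E Z_2$ have exact order $L^m$, and that $|\E Z_3|\le CL^m$. No logarithm appears in these three bounds.

Let $\theta_1=L^{-m/2}(\log\la)^A$, with $A$ so large that $\varphi$ is negligible for $\theta_1\le|\theta|\le\pi/s_k$ by Lemma \ref{lem:char}. For $|\theta|\le\theta_1$ we use the following bound of F\'eray, M\'eliot and Nikeghbali \cite[Chapter 9]{FMN}. If $n_0$ variables bounded by $b$ have a dependency graph of maximal degree $\Delta_0$, then the $q$-th cumulant of their sum is at most $2^{q-1}q^{q-2}n_0(\Delta_0+1)^{q-1}b^q$ in modulus.

Given a regular $U_{n-J}$, this applies to the integrals of $\hat\xi$ over cells of unit size. It bounds the $q$-th cumulant of $\int\hat\xi$ by $q!\,r^{Cq}L^m$. Summing the cumulant series, we get, up to a negligible error,
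\[
\varphi(\theta)=\E\Big[e^{i\theta\bar Z-\theta^2Z_2/2}\big(1+O(|\theta|^3|Z_3|+\theta^4r^CL^m)\big)\Big].
\]
By Proposition \ref{prop:old},
\[
\E\big[e^{-\theta^2Z_2/2}|Z_3|\big]\le\Big(e^{-\theta^2\E Z_2/2}+\theta^2\sqrt{\Var Z_2}\Big)|\E Z_3|+\sqrt{\Var Z_3}\le CL^m\big(e^{-c\theta^2L^m}+L^{-c}\big).
\]
Expanding around $\E Z_2$ and using the same proposition,
\begin{align*}
\E e^{i\theta\bar Z-\theta^2Z_2/2}&=e^{-\theta^2\E Z_2/2}\,\E e^{i\theta\bar Z}+O\Big(|\theta|^3\sigma_J\sqrt{\Var Z_2}+\theta^4\Var Z_2\Big)\\
&=e^{-\theta^2\sigma^2/2}+O\big(|\theta|^3L^{m-c}\big).
\end{align*}
Thus, up to a negligible error,
\begin{equation}\label{eq:final}
|\varphi(\theta)-e^{-\theta^2\sigma^2/2}|\le C|\theta|^3L^m\big(e^{-c\theta^2L^m}+L^{-c}\big),\qquad|\theta|\le\theta_1 .
\end{equation}
For $|\theta|\le\la^{-10}$ we use instead the trivial bound $\theta^2\sigma^2$. By Esseen's smoothing inequality, the Kolmogorov distance is at most
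\[
C\int_{|\theta|\le\pi/s_k}\frac{|\varphi(\theta)-e^{-\theta^2\sigma^2/2}|}{|\theta|}\,\mathrm d\theta+\frac C\sigma\le CL^{-m/2}=C\la^{-\frac{d-1}{2(d+1)}}.
\]
Conversely, $N$ is integer valued, so by Chebyshev's inequality it has an atom of mass at least $c/\sigma$. Its Kolmogorov distance to any continuous law is at least half of that mass. \qed

\section{Concluding remarks}\label{sec:concl}
\begin{itemize}
\item \emph{Vertices.} By Mecke's formula, $\E N_{n,0,\la}=\la\,\E\operatorname{Vol}(K_{n-1}\setminus K_n)$. Summing over $n\le tT$ and using Proposition \ref{prop:flat}(i) gives $C_{\infty,0,d}=d\operatorname{Vol}(\B^d)/\alpha$, in agreement with the prediction of \cite{CS}. Also $s_0=1$, so \eqref{eq:final}, Lemma \ref{lem:char} and Fourier inversion give a local limit theorem. Uniformly in $l\in\Z$ and in the range \eqref{eq:range}, $\P(N_{n,0,\la}=l)$ is within $C\la^{-\frac{d-1}{d+1}}$ of the normal density with the same mean and variance.
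\item \emph{The innermost layers.} Our constants depend on $\delta$, and the last $o(\la^{\frac2{d+1}})$ layers are not covered. There the fluctuations of the total number of layers should matter.
\item \emph{Other bodies and functionals.} We have treated face numbers in the ball. A smooth convex body would require replacing $H_{s,t}$ by the linearized affine normal flow. The intrinsic volumes studied in \cite{CQ} are sensitive to locally affine perturbations, so we expect their variance to grow with $n$. We do not address either question here.
\end{itemize}

\end{document}
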